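# Minor-free graphs are touching graphs of cubes in nearly linear dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $K_t$-minor-free graph is the touching graph of axis-parallel cubes in dimension $O(t\log^{3/2}t)$. This is optimal up to a factor $O(\sqrt{\log t})$. The previous bound on the comparable box dimension of these graphs was at least exponential in $t$ and relied on the Graph Minor Structure Theorem, which we do not use. Our result also improves the best known bound on their boxicity, which was $O(t^2\log t)$.

## 1. Introduction

Graphs are finite and simple. Boxes and cubes are closed and axis-parallel. A *touching representation* of $G$ assigns to the vertices sets with pairwise disjoint interiors, so that two sets meet exactly when the vertices are adjacent. Two boxes are *comparable* if one contains a translate of the other.

The *comparable box dimension* $\dim_{cb}(G)$ is the least $d$ such that $G$ has a touching representation by pairwise comparable boxes in $\mathbb R^d$. Define $\dim_\square(G)$ in the same way using cubes, of possibly different sizes. The *boxicity* $\operatorname{box}(G)$ is the least $d$ such that $G$ is the intersection graph of arbitrary boxes in $\mathbb R^d$. Clearly
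$$\operatorname{box}(G)\le \dim_{cb}(G)\le\dim_\square(G).$$

### Previous results

To my knowledge, the best previous bounds are the following.

- Dvořák, Gonçalves, Lahiri, Tan and Ueckerdt [8] proved that proper minor-closed classes have bounded comparable box dimension. For $K_t$-minor-free graphs their bound is $1250^{2\kappa+2}$, where $\kappa=\kappa(t)$ comes from the Robertson–Seymour structure theorem. Polynomial bounds for that theorem are now known [14], but $\kappa(t)=\Omega(t)$, so this bound remains at least exponential. They asked for a proof that avoids the structure theorem.
- For Euler genus $g$, they proved $\dim_{cb}(G)=O(g^{\log_2 81})$, where $\log_281\approx6.34$.
- For the smaller parameter boxicity, Esperet and Wiechert [12] proved the bound $O(t^2\log t)$ for $K_t$-minor-free graphs. The lower bound recorded in [11, 12] is $\Omega(t\sqrt{\log t})$.

### New results

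**Theorem 1.** *Let $\delta\ge2$ be an integer, and suppose that every minor $H$ of $G$ satisfies $|E(H)|\le\delta|V(H)|$. Then $\dim_\square(G)=O(\delta\log\delta)$.*

All implied constants are absolute. For $K_t$-minor-free graphs one can take $\delta=O(t\sqrt{\log t})$, by the theorem of Kostochka and Thomason [17, 20]. An $n$-vertex graph of Euler genus at most $g$ has at most $\min(n^2/2,\,3n+3g)$ edges, so there one can take $\delta=O(\sqrt g)$.

**Corollary 2.** *Every $K_t$-minor-free graph $G$ satisfies*
$$\operatorname{box}(G)\le\dim_{cb}(G)\le\dim_\square(G)=O(t\log^{3/2}t).$$
*Every graph of Euler genus $g\ge2$ satisfies $\dim_\square(G)=O(\sqrt g\log g)$.*

We also observe that known results on random posets give a better lower bound than the one quoted above.

**Proposition 3.** *There are $K_t$-minor-free graphs of boxicity $\Omega(t\log t)$.*

There are also graphs of Euler genus $g$ and boxicity $\Omega(\sqrt{g\log g})$ [11]. So both bounds in Corollary 2 are optimal up to the square root of a logarithm. We do not close these gaps. The proof uses no structure theorem, which answers the question in [8].

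### Outline and tools

We first choose the sizes of the cubes by a weight-increasing process (Section 2). As in a circle packing, few large vertices are then close to any point, at any scale. After constructing covers of the resulting metric (Section 3), we divide the non-edges into three kinds and separate each kind with its own coordinates (Sections 4–7).

The proof of Theorem 1 uses two external results.

- There is a constant $c$ such that every graph with more than $cs^2$ edges per vertex contains a subdivision of $K_s$ [5, 16].
- The Lovász Local Lemma: if each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D\ge1$ others, and $4pD\le1$, then with positive probability none occurs.

Adding a universal vertex increases $\delta$ by at most one, so we assume that $G$ is connected. Until Section 8, put
$$V=V(G),\qquad n=|V|,\qquad t=2\delta+2,\qquad k=4\delta.$$
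Then $G$ is $2\delta$-degenerate and has no $K_t$ minor.

## 2. Choosing the weights

The use of flows and crossing estimates to reweight minor-free graphs goes back to Biswal, Lee and Rao [4]; see also [15, 19]. We need one weighting that works at every vertex and every scale, where the weights themselves determine which vertices must be kept apart.

**Lemma 4.** *There is an integer $\beta$ with $t^4\le\beta=O(t^4)$ such that the following holds. Let $H$ be a graph with $V(H)\subseteq V$. Suppose each edge $e=uv$ of $H$ is assigned a $u$–$v$ path $P_e$ in $G$, and disjoint edges are assigned vertex-disjoint paths. Then $|E(H)|\le\beta|V(H)|$.*

*Proof.* Otherwise, for suitable $\beta$, the graph $H$ contains a subdivision of $K_{t^2}$. It therefore contains a subdivision $S$ of $K_t$ in which each edge is replaced by a path with at least three edges.

For a branch vertex $b$, let $B_b$ be the union of the paths $P_e$ over the edges $e$ of $S$ at $b$. For distinct branch vertices $b,b'$, let $M_{bb'}$ be the union of the paths $P_e$ over the edges of the subdivided edge $bb'$ other than its first and last.

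All these subgraphs of $G$ are connected. The $B_b$ are pairwise disjoint, and so are the $M_{bb'}$. Moreover, $M_{bb'}$ meets $B_b$ and $B_{b'}$ but no other $B_{b''}$. Hence $G$ has a $K_t$ minor, a contradiction. ∎

For $r:V\to[1,\infty)$ and $\rho,K>0$, define a graph $H_r(\rho,K)$ on $\{v:r(v)\ge\rho\}$. Distinct $u,v$ are adjacent in it if $G$ has a $u$–$v$ path whose interior vertices have total weight at most $K\rho$. Put
$$K_0=\frac1{200\delta},\quad D_0=2\delta,\qquad\text{and}\qquad K_j=2^j,\quad D_j=2^{10}\beta^2K_j^3\quad(j\ge1).$$

**Proposition 5.** *There is $r:V\to[1,\infty)$ such that, for all integers $i,j\ge0$, every subgraph $H$ of $H_r(2^i,K_j)$ has at most $D_j|V(H)|$ edges.*

*Proof.* The assertion is trivial for $j>n$, so we consider only $j\le n$. Put $C_0=1/6$ and $C_j=2^{14}\beta^2K_j^5$ for $j\ge1$. Fix a multiple $N$ of $6$ with $NC_jK_j\ge n$ for all $j$.

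Start with $r\equiv1$ and repeat the following step as long as possible.

> Choose $i,j$ and an edge $uv$ of the current graph $H_r(2^i,K_j)$ for which fewer than $N$ paths of type $(i,j)$ with ends $u,v$ have been recorded. Record a $u$–$v$ path of interior weight at most $K_j2^i$ as a path of type $(i,j)$. Then add $2^i/(NC_j)$ to the weight of each of its interior vertices.

Recorded paths are counted with multiplicity. Those with the same type and the same ends receive distinct *indices* in $\{1,\dots,N\}$.

**Claim.** *At any time, for each type $(i,j)$ and each $U\subseteq V$, the number $m$ of recorded paths of that type with both ends in $U$ is at most $ND_j|U|$.*

Consider only these $m$ paths, and write $\rho=2^i$, $K=K_j$, $C=C_j$. An interior vertex of $P$ is *heavy for $P$* if its weight was at least $\rho$ just before $P$ was recorded. Otherwise it is *light for $P$*. At most $K$ vertices are heavy for $P$.

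Say that $Q$ *blocks* $P$ if $Q$ was recorded before $P$ and either

1. $P$ and $Q$ share an interior vertex, or
2. an end of $P$ is light for $Q$.

Each path of the first kind contributed at least $\rho/(NC)$ to the interior weight of $P$, so there are at most $NCK$ of them. A vertex is light for at most $NC$ paths. Thus at most $NC(K+2)$ paths block $P$.

Let $p=1$ if $j=0$, and $p=1/(4\sqrt{CK})$ otherwise. Form $U'\subseteq U$ by taking each vertex independently with probability $p$. Independently, choose a uniformly random index for each pair of vertices. A path is *selected* if its ends lie in $U'$ and its index is the one chosen for its ends. This has probability $p^2/N$. Distinct selected paths have distinct pairs of ends.

*Case $j\ge1$.* Keep a selected path $P$ if no vertex heavy for $P$ lies in $U'$, and $P$ is not blocked by a selected path that has no end in common with $P$. Given that $P$ is selected, it fails to be kept with probability at most
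$$pK+C(K+2)p^2\le\tfrac14+\tfrac18<\tfrac12 .$$

Let $Q,P$ be kept paths with four distinct ends, where $Q$ was recorded first. Suppose they share a vertex $x$.

- If $x$ is interior to both, then $Q$ blocks $P$.
- If $x$ is an end of $Q$, then $x\in U'$, and $x$ is heavy for $P$ because weights never decrease.
- If $x$ is an end of $P$, then $x\in U'$, and either $x$ is heavy for $Q$ or $Q$ blocks $P$.

Each case is impossible. By Lemma 4, at most $\beta|U'|$ paths are kept. Taking expectations gives $mp^2/(2N)\le\beta p|U|$. Hence $m\le8\beta\sqrt{CK}\,N|U|=ND_j|U|$.

*Case $j=0$.* No path has a heavy vertex, since $K<1$. Keep a selected path if no selected path blocks it. The conditional probability of failure is at most $C(K+2)\le1/2$. The same three cases show that no interior vertex of a kept path lies on another kept path. So the kept paths form a subdivision of a simple graph with at most $|U|$ vertices, and there are at most $\delta|U|$ of them. Hence $m/(2N)\le\delta|U|$. This proves the claim.

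We now show that the process stops. Let $\Phi=\sum_v r(v)^2$. With the notation above, a step of type $(i,j)$ increases $\Phi$ by at most
$$2K\rho\cdot\frac{\rho}{NC}+n\Big(\frac\rho{NC}\Big)^2\le\frac{3K_j4^i}{NC_j}.$$
Apply the claim with $U=\{v:r(v)\ge2^i\}$. Since $\sum_{i\ge0:\,2^i\le r(v)}4^i\le\frac43r(v)^2$, at all times we have
$$\Phi-n\le\sum_j\frac{3K_jD_j}{C_j}\sum_i4^i\,|\{v:r(v)\ge2^i\}|\le\Phi\sum_j\frac{4K_jD_j}{C_j}\le\Phi\Big(\frac{48}{200}+\sum_{j\ge1}\frac{2^{-j}}4\Big)\le\frac\Phi2 .$$
Thus $\Phi\le2n$ throughout. Only finitely many types can therefore occur, each at most $N\binom n2$ times, and the process stops.

At the end, every edge of $H_r(2^i,K_j)$ has $N$ recorded paths of type $(i,j)$. The claim now gives the proposition. ∎

## 3. The metric and its covers

Fix $r$ as in Proposition 5 and let $w(v)=\lceil r(v)\rceil$. Obtain $X$ from $G$ by replacing each edge $uv$ with a path of $w(u)+w(v)$ edges. Then $X$ has no $K_t$ minor. Let $d$ be its graph distance. Diameters are measured in $d$.

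For $v\in V$, let $X_v=\{x\in V(X):d(x,v)\le w(v)\}$. For distinct $u,v\in V$, put
$$\operatorname{gap}(u,v)=d(X_u,X_v)=d(u,v)-w(u)-w(v).$$
This is twice the least $w$-weight of the interior of a $u$–$v$ path in $G$. In particular, $X_u$ meets $X_v$ if and only if $uv\in E(G)$. Set
$$\Lambda=2^{21}\beta^2,\qquad\text{so that}\qquad\log\Lambda=O(\log\delta).$$

**Lemma 6.** *For every real $\rho>0$ the following hold.*

**(W1)** *The graph on $\{v\in V:w(v)\ge\rho\}$ that joins $u,v$ when $\operatorname{gap}(u,v)\le\rho/\Lambda$ is $k$-degenerate. In particular, its cliques have at most $k+1$ vertices.*

**(W2)** *For $x\in V(X)$ and $K\ge1$, at most $\Lambda K^3$ vertices $v\in V$ satisfy $w(v)\ge\rho$ and $d(x,X_v)\le K\rho$.*

*Proof.* Let $2^i$ be the largest power of two not exceeding $\max(1,\rho/2)$. Then $\rho<4\cdot2^i$, and $w(v)\ge\rho$ implies $r(v)\ge2^i$.

Since $\Lambda\ge400\delta$, the graph in (W1) is a subgraph of $H_r(2^i,K_0)$. It is therefore $2D_0$-degenerate, and $2D_0=k$.

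For (W2), choose $j$ with $4K\le2^j<8K$. The vertices in question form a clique in $H_r(2^i,K_j)$, so there are at most $2D_j+1\le\Lambda K^3$ of them. ∎

The next proof uses a version of the buffered cop decomposition of Chang, Conroy, Le, Milenković, Solomon and Than [6], which was applied to sparse covers in [7, 13]. Its last step is a standard argument from dimension theory. We give the details because we need only $O(t)$ families.

**Lemma 7.** *For each integer $\rho\ge1$ there are $4t$ families of nonempty subsets of $V(X)$ such that:*

- *every set has diameter at most $\Lambda\rho$;*
- *distinct sets in the same family are at distance at least $5\rho$;*
- *for any two vertices of $X$, some family has both in its union.*

*Proof.* Put $\gamma=40t\rho$.

*Step 1: a partition.* We recursively assign the vertices of $X$ to *parts*. A call $(Z;\eta_1,\dots,\eta_m)$ consists of a nonempty connected set $Z$ of unassigned vertices and a list of parts in order of creation. The listed parts are disjoint, connected and pairwise adjacent, and they contain all neighbours of $Z$ outside $Z$. Start with $Z=V(X)$ and the empty list. A call does one of two things.

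(a) Suppose every listed part has a neighbour in $Z$. Then $m\le t-2$, as $X$ has no $K_t$ minor. Choose a *root* $o\in Z$ and, for each $i$, a shortest path in $X[Z]$ from $o$ to a neighbour of $\eta_i$. The root and these paths form a new part $\eta$, which is appended to the list. Call this initial set the *skeleton* of $\eta$, and put $Z_\eta=Z$.

(b) Otherwise, delete from the list one part $\eta_i$ with no neighbour in $Z$. Then perform $\gamma$ rounds of growth. In each round, simultaneously, every unassigned vertex of $Z$ with a neighbour in one of $\eta_{i+1},\dots,\eta_m$ joins one such part.

In either case, recurse with the new list on each component of the unassigned portion of $Z$. The stated properties are preserved, and lists have length at most $t-1$. Each call shrinks $Z$ or shortens the list, so the recursion ends with all vertices assigned.

In each call, every vertex of $\eta_i$ adjacent to $Z$ is within distance $(t-i)\gamma$ of the skeleton of $\eta_i$ in $X[Z_{\eta_i}]$. This follows by induction along the recursion: a part grows by distance at most $\gamma$ from such vertices, and only when its position in the list drops by one. It follows likewise that every vertex of a final part $\eta$ is within distance $t\gamma$ of its skeleton in $X[Z_\eta]$.

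For a final part $\eta$, let $\eta^+$ be the set of vertices reachable from $\eta$ by a path of length at most $\gamma$ that avoids all (final) parts created before $\eta$. Such paths stay in $Z_\eta$. Every ball of radius $\gamma/2$ lies in $\eta^+$, where $\eta$ is the earliest part meeting it.

Each vertex $x$ lies in at most $t-1$ sets $\eta^+$. To see this, suppose $x\in\eta^+$. Since $x\in Z_\eta$, the part $\eta$ was created in the call assigning $x$ or in an ancestor of that call. Suppose that $\eta=\eta_i$ was deleted in a proper ancestor $(Z;\eta_1,\dots,\eta_m)$. Then the final part $\eta$ is disjoint from $Z$. On a path witnessing $x\in\eta^+$, the last vertex outside $Z$ must lie in one of $\eta_{i+1},\dots,\eta_m$. So $x$ would have been assigned in that ancestor, a contradiction. Hence $\eta$ is listed or created in the call assigning $x$, which leaves at most $t-1$ possibilities.

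*Step 2: a cover by small sets.* For a part $\eta$ with root $o$ and an integer $a\ge0$, consider the *slab*
$$\{x\in\eta^+: a\gamma\le d_{X[Z_\eta]}(o,x)<(a+2)\gamma\}.$$
Let $\mathcal U$ consist of the vertex sets of the components of all slabs. Each vertex lies in at most $2t-2$ members of $\mathcal U$, and every ball of radius $\gamma/2$ is contained in a member.

In $X[Z_\eta]$, each vertex of a slab is within $(t+1)\gamma$ of one of at most $t$ shortest paths starting at $o$. Two vertices of the slab that are this close to the same path are at distance at most $(4t+6)\gamma\le5t\gamma$. Thus a slab is a union of at most $t$ sets of diameter at most $5t\gamma$. Its components have diameter at most $t(5t\gamma+1)\le\Lambda\rho$.

*Step 3: the families.* For $U\in\mathcal U$ let $\psi_U(x)=\min\{\gamma/2,\ d(x,V(X)\setminus U)\}$, where $d(x,\emptyset)=\infty$. These functions are $1$-Lipschitz. At each $x$, at most $2t-2$ of them are nonzero, and at least one equals $\gamma/2=20t\rho$.

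For $1\le a\le4t$, call $x$ *$a$-good* if no $\psi_U(x)$ lies in the open interval $(5(a-1)\rho,5a\rho)$. Each vertex fails to be $a$-good for at most $2t-2$ values of $a$. So any two vertices are both $a$-good for some $a$.

The $a$-th family partitions the $a$-good vertices $x$ according to the nonempty set $\{U:\psi_U(x)\ge5a\rho\}$. Each class lies in a member of $\mathcal U$. For two vertices in different classes, the values of some $\psi_U$ differ by at least $5\rho$, so their distance is at least $5\rho$. ∎

## 4. Reduction to three kinds of non-edges

The cube representing $v$ will have side length
$$\ell(v)=2\sqrt{w(v)}\ge2.$$
A *coordinate* is an assignment of a closed interval $I(v)$ of length $\ell(v)$ to each $v\in V$, such that adjacent vertices receive intersecting intervals. It *separates* $u,v$ if $I(u)\cap I(v)=\emptyset$.

A pair of distinct nonadjacent vertices $u,v$ of $G$ with $w(u)\ge w(v)$ is called

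- *far* if $d(u,v)\ge\Lambda^{11}w(u)$;
- *unbalanced* if it is not far and $w(v)\le\Lambda^{-3}w(u)$;
- *local* otherwise.

Lemmas 8, 9 and 10 below separate these pairs using $O(\delta)$, $O(\delta)$ and $O(\delta\log\delta)$ coordinates, respectively.

*Proof of Theorem 1, assuming these lemmas.* Take all their coordinates. As in [9], we use a colouring to make the representation touching. Properly colour $G$ with binary strings of length $\lceil\log_2(2\delta+1)\rceil$. For each position, add a coordinate in which $I(v)$ is $[-\ell(v),0]$ or $[0,\ell(v)]$ according to the bit of $v$.

The product of all intervals of $v$ is a cube. Nonadjacent vertices have disjoint cubes. The cubes of adjacent vertices intersect, and their interiors are disjoint because the colours differ. ∎

## 5. Far pairs

We use a multiscale construction in the spirit of the snowflake embeddings of Assouad [3] and Lang and Schlichenmaier [18]. Since $X$ need not have a small doubling constant, each set is given an amount of room that depends on the weight it contains. All norms are maximum norms.

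**Lemma 8.** *There are $256t$ coordinates that together separate all far pairs.*

*Proof.* Fix the families of Lemma 7 at each scale. For each $s\in\{0,1,2,3\}$ and $a\in\{1,\dots,4t\}$ we construct $16$ coordinates. Let $\rho_j=\Lambda^{4j+s}$, and choose $J\ge0$ with $\rho_J\ge\operatorname{diam}X$. For $0\le j\le J$, let $\mathcal C_j$ be the $a$-th family at scale $\rho_j$. Members of different $\mathcal C_j$ are treated as distinct objects.

For $C\in\mathcal C_j$, fix $x_C\in C$ and put $C^+=\{x:d(x,C)\le\rho_j\}$. For fixed $j$, the sets $C^+$ are disjoint. Write $C'\sim C$ if $C'\in\mathcal C_j$ and $d(C,C')\le\Lambda^2\rho_j$; this includes $C'=C$. Define
$$M(C)=\sum_{\substack{v\in V\cap C^+\\ w(v)\le\rho_j}}w(v)^4,\qquad \mu(C)=M(C)^{1/16}\rho_j^{1/4},\qquad \nu(C)=2\Big(\sum_{C'\sim C}\mu(C')^{16}\Big)^{1/16}.$$

If $C'\sim C$, then $(C')^+$ lies within distance $R=2\Lambda^2\rho_j$ of $x_C$. Group the vertices by their weights in the ranges $(R/2^{i+1},R/2^i]$ and apply (W2). This gives
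$$\sum_{C'\sim C}M(C')\le\sum_{i\ge0}\Lambda\,8^{i+1}(R/2^i)^4=256\Lambda^9\rho_j^4 .$$
Hence $\nu(C)\le\Lambda\sqrt{\rho_j}$.

*Construction.* We define maps $f_j:V(X)\to\mathbb R^{16}$ downwards from $f_{J+1}=0$. Given $f_{j+1}$, choose points $z_C$ for $C\in\mathcal C_j$ such that
$$\|z_C-f_{j+1}(x_C)\|\le\nu(C),\qquad \|z_C-z_{C'}\|\ge\max\{\mu(C),\mu(C')\}\quad(C'\sim C,\ C'\ne C).\tag{1}$$

To do this, process the sets in nonincreasing order of $\mu$. The point $z_C$ must be chosen in a cube of volume $(2\nu(C))^{16}$. It must avoid open cubes of total volume at most $\sum_{C'\sim C}(2\mu(C'))^{16}=\nu(C)^{16}$. This is possible. (If $\nu(C)=0$, the forbidden cubes are empty.)

Let $\varphi_C(x)=\min\{1,\max\{0,\,2-d(x,C)/\rho_j\}\}$. This function is $1/\rho_j$-Lipschitz and equals $1$ on $C^+$. No vertex or edge of $X$ meets the supports of two such functions from $\mathcal C_j$. Put
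$$f_j(x)=f_{j+1}(x)+\sum_{C\in\mathcal C_j}\varphi_C(x)\big(z_C-f_{j+1}(x)\big).$$

*The maps give coordinates.* We show by downward induction that
$$f_j\text{ is }3\Lambda\rho_j^{-1/2}\text{-Lipschitz},\qquad\|f_j(x)-f_{j+1}(x)\|\le2\Lambda\sqrt{\rho_j}.\tag{2}$$
By induction, $f_{j+1}$ is $3\Lambda^{-1}\rho_j^{-1/2}$-Lipschitz. If $\varphi_C(x)>0$, then $d(x,x_C)\le(\Lambda+2)\rho_j$, so (1) gives $\|z_C-f_{j+1}(x)\|\le2\Lambda\sqrt{\rho_j}$. This proves the second assertion. For an edge $xy$ with $\varphi_C(x)>0$, we have
$$f_j(x)-f_j(y)=(1-\varphi_C(y))\big(f_{j+1}(x)-f_{j+1}(y)\big)+\big(\varphi_C(x)-\varphi_C(y)\big)\big(z_C-f_{j+1}(x)\big),$$
which has norm at most $3\Lambda\rho_j^{-1/2}$. On edges meeting no support, $f_j=f_{j+1}$. This proves (2).

For $x\ne y$, let $j$ be least with $\rho_j\ge d(x,y)$. By (2),
$$\|f_0(x)-f_0(y)\|\le3\Lambda\rho_j^{-1/2}d(x,y)+4\Lambda\sum_{i<j}\sqrt{\rho_i}\le\Lambda^2\sqrt{d(x,y)}.$$
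Centre the $16$ intervals of $v$ at the entries of $\Lambda^{-2}f_0(v)$. If $uv\in E(G)$, corresponding centres differ by at most $\sqrt{w(u)+w(v)}\le(\ell(u)+\ell(v))/2$. So these assignments are coordinates.

*Each set stays near its point.* We claim that
$$\|f_0(x)-z_C\|\le\mu(C)/4\qquad\text{for }x\in C\in\mathcal C_j.\tag{3}$$
For $i\le j$ put $e_i=\max\{\|f_i(y)-z_C\|:d(x,y)\le\rho_i\}$. Then $e_j=0$.

Let $i<j$ and $d(x,y)\le\rho_i$. Either $f_i(y)=f_{i+1}(y)$, or $f_i(y)$ is a convex combination of $f_{i+1}(y)$ and $z_B$ for some $B\in\mathcal C_i$ with $d(y,B)<2\rho_i$. In the latter case $d(x,x_B)\le(\Lambda+3)\rho_i\le\rho_{i+1}$, so $\|z_B-z_C\|\le e_{i+1}+\nu(B)$.

The disjoint sets $(B')^+$ with $B'\sim B$ lie within distance $(2\Lambda^2+\Lambda+3)\rho_i\le\rho_j$ of $x$, hence inside $C^+$. Therefore $\sum_{B'\sim B}M(B')\le M(C)$, which gives $\nu(B)\le2\Lambda^{i-j}\mu(C)$. Thus $e_i\le e_{i+1}+2\Lambda^{i-j}\mu(C)$. Summing over $i<j$ proves (3).

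*Separation.* Let $u,v$ be a far pair with $w(u)\ge w(v)$. Choose a power $\rho$ of $\Lambda$ with $\Lambda\rho<d(u,v)\le\Lambda^2\rho$. Then $\rho\ge\Lambda^9w(u)$. For suitable $s,a,j$ we have $\rho=\rho_j$, $u\in C$ and $v\in C'$, with $C,C'\in\mathcal C_j$.

The choice of $\rho$ gives $C\ne C'$ and $C\sim C'$. Also $M(C)\ge w(u)^4$. By (1) and (3),
$$\Lambda^{-2}\|f_0(u)-f_0(v)\|\ge\frac{\mu(C)}{2\Lambda^2}\ge\frac{(w(u)\rho)^{1/4}}{2\Lambda^2}\ge\frac{\Lambda^{1/4}}2\sqrt{w(u)}>\frac{\ell(u)+\ell(v)}2 .$$
So one of these $16$ coordinates separates $u,v$. ∎

## 6. Unbalanced pairs

Here we build a function that is constant on $X_u$ and larger nearby. The interval of $u$ extends to the left of this constant value, and the intervals of small nearby non-neighbours lie to its right.

The *level* of $v\in V$ is $\lambda(v)=\lfloor\log_\Lambda w(v)\rfloor$. Put $\rho_v=\Lambda^{\lambda(v)}$, so that $\rho_v\le w(v)<\Lambda\rho_v$.

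**Lemma 9.** *There are $480(k+1)$ coordinates that together separate all unbalanced pairs.*

*Proof.* First partition $V$ into $120(2k+2)$ possibly empty classes. In each class $A$, we require that all levels be congruent modulo $120$, and that distinct $u,u'\in A$ satisfy
$$\operatorname{gap}(u,u')>\rho_u/\Lambda\qquad\text{if }\lambda(u')=\lambda(u),\tag{4}$$
$$\operatorname{gap}(u,u')>\Lambda^{118}\rho_u\qquad\text{if }\lambda(u')>\lambda(u).\tag{5}$$

To obtain the partition, treat each residue separately and colour greedily from high levels to low. Within a level, use a degeneracy order given by (W1). When $u$ is coloured, at most $k$ earlier vertices violate (4) with $u$. The vertices violating (5) with $u$ have weight at least $\Lambda^{120}\rho_u$. Their pairwise gaps are at most $2\Lambda^{118}\rho_u+2w(u)\le\Lambda^{119}\rho_u$, so by (W1) there are at most $k+1$ of them. Thus $2k+2$ colours suffice for each residue.

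By (W2), we can greedily choose labels $c_0:V\to\{1,\dots,\Lambda^{40}\}$ that differ on any two vertices $u,u'$ of the same level with $d(u,u')\le\Lambda^{13}\rho_u$. We construct one coordinate for each class $A$ and each $c\in\{c_0,\ \Lambda^{40}+1-c_0\}$.

*Construction.* Put $\tau=\Lambda^{-41}$ and $h_u=c(u)\tau\sqrt{\rho_u}$. Thus $\tau\sqrt{\rho_u}\le h_u\le\sqrt{\rho_u}/\Lambda$. Working from high levels to low, define functions $F_i$ on $V(X)$, and numbers $a_u,z_u$ for $u\in A$, by
$$F_i(x)=\min\Big(\{0\}\cup\big\{z_u+\sqrt{d(x,X_u)}:u\in A,\ \lambda(u)\ge i\big\}\Big),$$
$$a_u=\min_{x\in X_u}F_{\lambda(u)+1}(x),\qquad z_u=a_u-h_u .$$
The function $F=F_0$ satisfies $|F(x)-F(y)|\le\sqrt{d(x,y)}$, since it is a minimum of functions with this property. The *pit* of $u\in A$ is
$$\Pi_u=\{x:d(x,X_u)\le16\rho_u/\Lambda^2\}.$$

In the next three claims, $u\in A$, $i=\lambda(u)$ and $\rho=\rho_u$.

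**Claim A.** *If $d(x,u)\le\Lambda^{14}\rho$, then $|F_{i+1}(x)-a_u|\le\tau\sqrt\rho/2$.*

Let $u'\in A$ have higher level. By (5), $d(\cdot,X_{u'})\ge\Lambda^{118}\rho/4$ on the ball of radius $\Lambda^{14}\rho$ about $u$. So $\sqrt{d(\cdot,X_{u'})}$ varies on this ball by at most
$$\frac{2\Lambda^{14}\rho}{\Lambda^{59}\sqrt\rho}\le\frac{\tau\sqrt\rho}2.$$
The same bound follows for $F_{i+1}$. The ball contains $X_u$, which proves the claim.

**Claim B.** *If $z_u+\sqrt{d(x,X_u)}<F_{i+1}(x)$, then $x\in\Pi_u$.*

Put $e=d(x,X_u)$. If $a_u=0$, then $\sqrt e<h_u$ because $F_{i+1}\le0$, and we are done.

Otherwise $a_u=z_{u'}+\sqrt b$ for some $u'\in A$ of higher level, where $b=\operatorname{gap}(u,u')>\Lambda^{118}\rho$. Since $d(x,X_{u'})\le e+2w(u)+b$, the hypothesis gives
$$\sqrt b+\sqrt e-h_u<\sqrt{b+e+2w(u)}\le\sqrt{b+e}+w(u)/\sqrt b .$$
Using $\sqrt b+\sqrt e-\sqrt{b+e}\ge\frac12\sqrt{\min(b,e)}$, we get $\frac12\sqrt{\min(b,e)}<2\sqrt\rho/\Lambda$. Hence $e<16\rho/\Lambda^2$, proving the claim.

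Claims A and B imply that, for every level $j$,
$$F_j=F_{j+1}\text{ outside the pits of level }j,\qquad F_j\ge F_{j+1}-\Lambda^{j/2}\text{ everywhere}.\tag{6}$$
Indeed, if $F_j(x)<F_{j+1}(x)$, the minimum defining $F_j(x)$ is attained by some $y\in A$ of level $j$. Then $x\in\Pi_y$, and $F_j(x)\ge a_y-h_y\ge F_{j+1}(x)-\Lambda^{j/2}$.

**Claim C.** *Let $d(x,u)\le2\Lambda^{12}\rho$. Suppose that every $u'\in A\setminus\{u\}$ of level $i$ with $x\in\Pi_{u'}$ has $c(u')<c(u)$. Then*
$$F(x)\ge z_u+\frac\tau4\sqrt m,\qquad\text{where }m=\min\{d(x,X_u),\rho\}.$$

By Claim A, $F_{i+1}(x)\ge z_u+\tau\sqrt\rho/2$. Each $u'$ in the hypothesis has $d(u,u')\le\Lambda^{13}\rho$, so Claim A applies on all of $X_{u'}$. It gives $a_{u'}\ge a_u-\tau\sqrt\rho/2$. Since $c(u')<c(u)$, we get $z_{u'}\ge z_u+\tau\sqrt\rho/2$. By Claim B, vertices of level $i$ whose pits miss $x$ do not affect $F_i(x)$. Hence
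$$F_i(x)\ge z_u+\min\big\{\sqrt{d(x,X_u)},\ \tau\sqrt\rho/2\big\}\ge z_u+\frac\tau2\sqrt m .$$

If $x$ lies in a pit of level $j<i$, then $d(x,X_u)\ge\Lambda^{118+j}-\Lambda^j$ by (5), and $\rho\ge\Lambda^{120+j}$. Thus $\Lambda^{j/2}\le\Lambda^{-58}\sqrt m$. Summing (6) over these levels gives $F_i(x)-F(x)\le2\Lambda^{-58}\sqrt m\le\tau\sqrt m/4$. This proves the claim.

*The coordinate.* By (4), $X_u$ meets no other pit of the same level. So Claim C and the definition of $F$ show that $F=z_u$ on $X_u$, for every $u\in A$. Define
$$I(v)=\begin{cases}[z_v-\ell(v),\ z_v]&\text{if }v\in A,\\[2pt] [\min_{X_v}F,\ \min_{X_v}F+\ell(v)]&\text{if }v\notin A.\end{cases}$$
The function $F$ varies on $X_v$ by at most $\sqrt{2w(v)}\le\ell(v)$. So $F(X_v)\subseteq I(v)$ in both cases. Adjacent vertices have intersecting sets $X_v$, and therefore $I$ is a coordinate.

*Separation.* Let $u,v$ be an unbalanced pair with $w(u)\ge w(v)$. Let $A$ be the class of $u$, and put $\rho=\rho_u$. Then $w(v)<\rho/\Lambda^2$, and $X_v$ lies within distance $2\Lambda^{12}\rho$ of $u$.

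At most one $u'\in A$ of level $\lambda(u)$ has a pit meeting $X_v$. Two such vertices would have gap at most $34\rho/\Lambda^2$, contrary to (4). If $u'$ exists and differs from $u$, then $d(u,u')\le\Lambda^{13}\rho$, so $c_0(u')\ne c_0(u)$. The pits do not depend on $c$, so we may choose $c$ with $c(u')<c(u)$. Otherwise choose $c$ arbitrarily.

Claim C now gives
$$\min_{X_v}F\ge z_u+\frac\tau4\sqrt{\min\{\operatorname{gap}(u,v),\rho\}}>z_u .$$
If $v\notin A$, this shows that $I(u)$ and $I(v)$ are disjoint. If $v\in A$, then $\lambda(v)\le\lambda(u)-120$, and (5) gives $\min\{\operatorname{gap}(u,v),\rho\}\ge\Lambda^{116}w(v)$. Hence $z_v-z_u\ge\Lambda^{17}\sqrt{w(v)}/4>\ell(v)$, and the intervals are again disjoint. ∎

## 7. Local pairs

We adapt the random colouring argument of Adiga, Chandran and Mathew [2] for degenerate graphs. The weights allow us to replace its factor $\log n$ by $\log\Lambda$.

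**Lemma 10.** *There are $O(k\log\Lambda)$ coordinates that together separate all local pairs.*

*Proof.* For $i\ge0$, define the *block* $W_i=\{v\in V:i\le\lambda(v)\le i+3\}$. Every local pair is contained in a block. Fix a residue $s$ modulo $6$, and let $Y$ be the union of the disjoint blocks $W_i$ with $i\equiv s$. It suffices to separate the local pairs contained in one of these blocks.

Order $Y$ by a linear order $\prec$ that puts higher blocks first and is a degeneracy order within each block. Each $v\in W_i$ then has at most $k$ earlier neighbours in $W_i$. Its neighbours in higher blocks have weight at least $\Lambda^{i+6}$ and pairwise gaps at most $2w(v)\le\Lambda^{i+5}$. By (W1), there are at most $k+1$ of them. So the set $N^-[v]$, consisting of $v$ and its earlier neighbours in $G[Y]$, has size at most $2k+2$.

Put $\Delta=\Lambda^{46}$ and $m=\lceil\log_2(4\Delta^3)\rceil$. We claim that there are colourings $\chi_1,\dots,\chi_m:Y\to\{1,\dots,4k+4\}$, not necessarily proper, such that every local pair $u\prec v$ within a block satisfies
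$$\chi_a(u)\notin\chi_a(N^-[v])\quad\text{for some }a.\tag{7}$$

Colour the blocks from high to low. With the higher blocks fixed, choose all colours on $W_i$ independently and uniformly. For a local pair $u\prec v$ in $W_i$ we have $u\notin N^-[v]$, so (7) fails with probability at most $2^{-m}$.

This failure event depends only on vertices of $W_i$ within distance $\Lambda^{i+15}$ of $v$, and $u$ is among them. By (W2), every ball of that radius contains at most $\Delta$ vertices of $W_i$. Hence each event involves at most $\Delta$ vertices of $W_i$, and each such vertex is involved in at most $\Delta^2$ events. The Local Lemma, with $D=\Delta^3$, proves the claim.

Fix a strictly increasing map $\pi:(Y,\prec)\to(0,1)$. For each $a$ and each colour class $A$ of $\chi_a$, define
$$I(v)=\begin{cases}[\pi(v)-\ell(v),\ \pi(v)]&\text{if }v\in A,\\ [b_v,\ b_v+\ell(v)]&\text{if }v\in Y\setminus A,\\ [0,\ \ell(v)]&\text{if }v\notin Y,\end{cases}$$
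where $b_v$ is the minimum of $\pi$ on $\{v\}\cup(N_G(v)\cap A)$.

Intervals of the first kind contain $0$, those of the second kind contain $1$, and those of the third kind contain both. If $u\in A$ is adjacent to $v\in Y\setminus A$, then $\pi(u)\in I(u)\cap I(v)$. So $I$ is a coordinate.

Finally, suppose that (7) holds for $u\prec v$ and $a$. Let $A$ be the colour class of $u$ in $\chi_a$. Then $v\notin A$ and $b_v=\pi(v)>\pi(u)$, so this coordinate separates $u,v$. Over all six residues we use at most $6m(4k+4)$ coordinates. ∎

This completes the proof of Theorem 1.

## 8. The lower bound

*Proof of Proposition 3.* Let $t$ be large, and put $n=\lfloor t\ln t/8\rfloor$ and $p=1/\ln n$. Let $B$ be the random bipartite graph with two sides of size $n$ and edge probability $p$. It is the comparability graph of a poset of height at most two.

Erdős, Kierstead and Trotter [10] proved that, for some constant $c>0$, this poset has dimension greater than
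$$\frac{c\,pn\ln(pn)}{1+c\,p\ln(pn)}=\Omega(n)$$
with probability tending to one. Adiga, Bhowmick and Chandran [1] proved that the dimension of a poset is at most twice the boxicity of its comparability graph. So $\operatorname{box}(B)=\Omega(t\log t)$ with probability tending to one.

It remains to exclude a $K_t$ minor, by the standard first-moment argument. There are at most $(t+1)^{2n}$ ways to choose $t$ disjoint vertex sets. In any such choice, at least $t/2$ of the sets have size at most $4n/t\le(\ln n)/2$. Two such sets have no edge between them with probability at least $(1-p)^{(\ln n)^2/4}\ge n^{-1/2}$, independently for different pairs. So $B$ has a $K_t$ minor with probability at most
$$(t+1)^{2n}\exp\Big(-\binom{\lceil t/2\rceil}{2}n^{-1/2}\Big)=\exp\Big(O(t\log^2t)-\Omega\big(t^{3/2}/\sqrt{\log t}\big)\Big)=o(1).\qquad∎$$
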